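\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\qed}{\hfill $\square$\vskip .2cm}
\def\<{\langle}
\def\>{\rangle}
\def\Z{\mathbb Z}

\begin{document}

\title{A short proof of occupation-time superdiffusivity for
$2$-dimensional asymmetric exclusion at density $1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Sethuraman's superdiffusive lower bounds for
the occupation time of a site in finite-range asymmetric exclusion on $\Z^2$
at density $1/2$. It uses the conservation of particles, Bessel's inequality
and Parseval's identity. The argument gives the order $t(\log t)^{1/2}$ for
every direction of the drift, and for the variance itself as well as its
Laplace transform.
\end{abstract}

\noindent{\sl Abbreviated title}: A short proof of occupation-time superdiffusivity\\[.15cm]
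{\sl AMS subject classifications}: Primary 60K35; secondary 82C22.

\section{Introduction and Results}

In a stationary exclusion process, the occupation time of a site is
superdiffusive exactly when a second-class particle spends infinite expected
time at its starting point. For mean-zero jump rates in $d=2$, the variance
has order $t\log t$ \cite{K}, \cite{Sclt}. For rates with a drift, it is
diffusive at densities $\rho\neq 1/2$ \cite{B}. In the remaining case, with a
drift and $\rho=1/2$, the predictions of \cite{BKS} suggest the order
$t(\log t)^{2/3}$. Here Sethuraman \cite{S} proved, in the sense of Laplace
transforms, a lower bound $t\log\log t$ in general, and $t(\log t)^{1/2}$ when
the drift is along a coordinate axis. These are the best bounds we have found
in the literature (cf.\ the accounts in \cite{BGS}, \cite{GYZ}). More is known
about the displacement of the second-class particle \cite{LQSY}, \cite{Yau}.
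Recently Moulard \cite{M} found its sharp variance asymptotics and a central
limit theorem for uniaxial asymmetry, though these statements do not
concern return probabilities.

The proof in \cite{S} first reduces to nearest-neighbor rates by the
comparison theorem of \cite{Scomp}. It then writes a variational formula for
the resolvent in terms of dual operators, replaces exclusion particles by free
ones using estimates from \cite{B}, and analyzes a four-dimensional Fourier
integral, with separate endings for the two cases.

This note gives a proof which needs none of these steps. We read the
resolvent equation as a continuity equation for a flow on $\Z^2$ with a unit
source. The energy of the flow is bounded by the quantity to be estimated,
with the loss of a logarithm in the direction of the drift only. Looking at
frequencies nearly perpendicular to the drift then gives the order
$t(\log t)^{1/2}$ for all rates at once (Proposition \ref{main}). We do not
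reach the conjectured exponent $2/3$.
\vskip .2cm

{\it Model.} Let $p:\Z^2\to[0,\infty)$ have finite support, with $p(0)=0$.
We assume that $p(\cdot)+p(-\cdot)$ is irreducible, that is, the support of
$p$ generates the group $\Z^2$. The drift is $m=\sum_z zp(z)$. For
$\eta\in\{0,1\}^{\Z^2}$, let $\eta^{x,y}$ be $\eta$ with its values at $x$
and $y$ exchanged, and put $\nabla_{x,y}f(\eta)=f(\eta^{x,y})-f(\eta)$. A
function is local if it depends on finitely many coordinates. On such
functions, the generator of the exclusion process $\eta(t)$ is
$$Lf\ =\ \sum_{x,z}p(z)\,\eta_x(1-\eta_{x+z})\,\nabla_{x,x+z}f .$$
We start the process from the Bernoulli product measure $P$ of density $1/2$,
and write $\<\cdot,\cdot\>$ and $\|\cdot\|_0$ for the inner product and norm
of $L^2(P)$. The spins $\xi_x=2\eta_x-1$ are independent fair signs, so their
products over distinct finite sets are orthonormal.

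We take for granted only the following basic facts (see \cite{Liggett},
Sections I.3, IV.4 and VIII.2). The measure $P$ is invariant, the closure of
$L$ generates the contraction semigroup of the process on $L^2(P)$, and local
functions form a core. Also, for local $f$ and $\phi$, the changes of variables
$\eta\mapsto\eta^{x,x+z}$ give
\begin{equation}\label{basic}
\<Lf,\phi\>=\<f,L^*\phi\>,\qquad
\<f,-Lf\>=\frac14\sum_z p(z)D_z(f),
\end{equation}
where $L^*$ is the exclusion generator with rates $p(-\cdot)$ and
$D_z(f)=\sum_x\|\nabla_{x,x+z}f\|_0^2$.
\vskip .2cm

{\it Occupation Times and Second-Class Particles.} The quantities of interest
are
$$\sigma_t^2=E\Big[\Big(\int_0^t(\eta_0(s)-\tfrac12)\,ds\Big)^2\Big]
\qquad\mbox{and}\qquad
G(\lambda)=\<\xi_0,(\lambda-L)^{-1}\xi_0\>,\quad\lambda>0 .$$
Under the basic coupling $\bar P$, two copies of the process which differ
initially only at the origin, and are distributed as $P$ elsewhere, differ at
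time $t$ at a single site $R(t)$, the second-class particle. Conditioning on
$\eta_0(0)$ gives $E[\xi_0(t)\xi_0(0)]=\bar P(R(t)=0)$. Hence
$\sigma_t^2=\frac12\int_0^t(t-s)\bar P(R(s)=0)\,ds$, and
\begin{equation}\label{laplace}
G(\lambda)\ =\ \int_0^\infty e^{-\lambda t}\bar P(R(t)=0)\,dt
\ =\ 2\lambda^2\int_0^\infty e^{-\lambda t}\sigma_t^2\,dt .
\end{equation}
A lower bound on $G$ passes directly to the variance.

\begin{prop}\label{time}
For all $t>0$, we have $\sigma_t^2\geq t\,G(1/t)/10$.
\end{prop}

{\it Proof.} The function $s\mapsto\sigma_s$ is nondecreasing by the formula
above. It is subadditive by stationarity and the triangle inequality. Thus
$\sigma_s\leq(1+s/t)\sigma_t$, and (\ref{laplace}) gives
$G(1/t)\leq 2t^{-2}\sigma_t^2\int_0^\infty e^{-s/t}(1+s/t)^2ds=10\sigma_t^2/t$.
\qed

{\it Lower Bounds.} We now state the main result, whose proof is in
subsection 2.1.

\begin{prop}\label{main}
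Whatever the drift $m$, there is a constant $c=c(p)>0$ such that, for
$0<\lambda\leq 1/e$,
$$\big\<\eta_0-\tfrac12,\,(\lambda-L)^{-1}(\eta_0-\tfrac12)\big\>
\ =\ \tfrac14\,G(\lambda)\ \geq\ c\,|\log\lambda|^{1/2}.$$
Consequently, $\sigma_t^2\geq\frac25\,c\,t(\log t)^{1/2}$ for $t\geq e$.
\end{prop}

Since $|\log\lambda|^{1/2}\geq\log|\log\lambda|$, this contains both bounds of
Proposition 1.3 in \cite{S}.

The mechanism behind the exponent $1/2$ is not new. That it suffices to look
at two consecutive degrees, and that a logarithm attached to one direction
costs only its square root, was found by Landim, Quastel, Salmhofer and Yau
\cite{LQSY}; see also \cite{B}, \cite{S}, \cite{TV}. Our argument can be seen
as dual to the use of degree one test functions in \cite{S}, as Thomson's
principle is dual to Dirichlet's. Its last step is an anisotropic form of the
classical fact that a unit flow to infinity in $\Z^2$ has infinite energy
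\cite{LP}. That currents across different bonds agree up to a harmless error
is also the idea behind the comparisons in \cite{Scomp}, \cite{QV}, and our
filling in of one value in Proposition \ref{log} is a rudimentary form of the
removal of the hard core in \cite{LQSY}, \cite{B}. No result from these works
is used below.

\section{Preliminary Estimates}

Fix $0<\lambda\leq1/e$, and write
$$\ell=|\log\lambda|\geq1,\qquad u=(\lambda-L)^{-1}\xi_0,\qquad
G=G(\lambda)=\<u,\xi_0\>.$$
We will need only the coefficients of $u$ of degrees one and two,
$$g(x)=\<u,\xi_x\>\qquad\mbox{and}\qquad
h_y(x)=\<u,\xi_x\xi_{x+y}\>\quad(y\neq0).$$
Let $e_1,e_2$ be the coordinate vectors, and fill in the missing index by
{\it defining} $h_0=h_{e_1}$.

The norm of $\ell^2(\Z^2)$ is denoted by $\|\cdot\|$, and
$\widehat F(k)=\sum_xe^{ik\cdot x}F(x)$, for $k\in[-\pi,\pi]^2$, is the
Fourier transform in the $L^2$ sense. Constants $C$ depend only on $p$, and
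constants $C_z$ only on $p$ and $z$. Both may change from line to line.
\vskip .2cm

{\it Energy Bounds.} The first estimates come from Bessel's inequality.

\begin{prop}\label{energy}
We have $\lambda\|g\|^2\leq G$ and $\lambda\sum_y\|h_y\|^2\leq3G$. Also, for
each $z\in\Z^2$,
$$\|g(\cdot+z)-g\|^2\ \leq\ C_zG\qquad\mbox{and}\qquad
\sum_{y}\|h_{y+z}-h_y\|^2\ \leq\ C_zG .$$
\end{prop}

{\it Proof.} Take local $f_n$ with $f_n\to u$ and $Lf_n\to Lu$ in $L^2(P)$. By
(\ref{basic}) and Fatou's lemma,
$$\lambda\|u\|_0^2+\frac14\sum_zp(z)D_z(u)\ \leq\ \<u,(\lambda-L)u\>\ =\ G .$$
The first two claims follow by Bessel's inequality, as each pair of sites is
counted at most three times in $\sum_y\|h_y\|^2$.

Next we check, by the usual path argument, that $D_z(u)\leq C_zG$ for every
$z$. This holds when $p(z)>0$, and $D_{-z}=D_z$. Exchanges preserve $P$, and
for distinct sites the transposition $(a\ c)$ equals $(a\ b)(b\ c)(a\ b)$. The
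triangle inequality therefore gives $D_{z+w}^{1/2}\leq2D_z^{1/2}+D_w^{1/2}$,
and irreducibility extends the bound to all $z$.

Now, again because exchanges preserve $P$,
\begin{align*}
g(x+z)-g(x)&=\<\nabla_{x,x+z}u,\ \xi_x\>,\\
h_{y+z}(x-y)-h_y(x-y)&=\<\nabla_{x,x+z}u,\ \xi_x\xi_{x-y}\>\qquad(y\neq0,-z).
\end{align*}
For fixed $x$, the functions $\xi_x$ and $\xi_x\xi_{x-y}$ appearing here are
orthonormal. Apply Bessel's inequality and sum over $x$ to get
$$\|g(\cdot+z)-g\|^2+\sum_{y\neq0,-z}\|h_{y+z}-h_y\|^2\ \leq\ D_z(u)\ \leq\ C_zG .$$
It remains to bound, for $z\neq0$, the two omitted terms
$\|h_{\pm z}-h_{e_1}\|^2$. Each is the term $y=e_1$ of the last display with
$z$ replaced by $\pm z-e_1$, and so is also at most $C_zG$. \qed

{\it A Logarithmic Bound.} Differences of the $h_y$ thus have squared norm
$O(G)$. To bound a single $h_y$ costs a logarithm.

\begin{prop}\label{log}
We have $\|h_0\|^2\leq C\ell\,G$.
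\end{prop}

{\it Proof.} Let $\omega(k)=\sum_{j=1}^2|1-e^{ik_j}|^2$, which is at least
$4|k|^2/\pi^2$ on $[-\pi,\pi]^2$. For real $F\in\ell^2(\Z^2)$, Fourier
inversion, Schwarz's inequality and Parseval's identity give
\begin{align*}
F(0)^2\ &\leq\ \frac1{(2\pi)^4}\int\frac{dk}{\lambda+\omega(k)}
\int(\lambda+\omega(k))|\widehat F(k)|^2dk\\
&\leq\ C\ell\sum_y\Big[\lambda F(y)^2+\sum_{j=1}^2\big(F(y+e_j)-F(y)\big)^2\Big].
\end{align*}
Take $F(y)=h_y(x)$, sum over $x$, and use Proposition \ref{energy}. \qed

\subsection{Proof of Proposition \ref{main}}

Counting jumps into and out of $x$, we have
$$L^*\xi_x\ =\ 2\sum_zp(z)\big[\eta_{x+z}(1-\eta_x)-\eta_x(1-\eta_{x-z})\big],$$
where $4\eta_{x+z}(1-\eta_x)=1-(\xi_x-\xi_{x+z}+\xi_x\xi_{x+z})$. The first
identity in (\ref{basic}) extends from the core to $f=u$, so
$\<u,(\lambda-L^*)\xi_x\>=\<\xi_0,\xi_x\>$. Written out, this is the continuity
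equation
\begin{equation}\label{cont}
\lambda g(x)+\frac12\sum_zp(z)\big[J_z(x)-J_z(x-z)\big]\ =\ 1_{\{x=0\}},
\end{equation}
with currents $J_z=g-g(\cdot+z)+h_z$. The density $1/2$ matters here: it is
the reason $g$ enters $J_z$ only through a difference.

For $z$ in the support of $p$, write $J_z=h_0+r_z$. Since
$r_z=(g-g(\cdot+z))+(h_z-h_0)$, Proposition \ref{energy} gives
$\|r_z\|^2\leq CG$. The Fourier transform of (\ref{cont}) reads, for almost
every $k$,
\begin{equation}\label{fourier}
1\ =\ \lambda\,\widehat g(k)+\frac12\,\widehat h_0(k)\sum_zp(z)(1-e^{ik\cdot z})
+\frac12\sum_zp(z)(1-e^{ik\cdot z})\,\widehat r_z(k).
\end{equation}

Choose a unit vector $n$ perpendicular to $m$, and consider the thin wedge
$$W=\big\{k:\ \lambda^{1/2}\leq|k|\leq\ell^{-1/2},\ \
\mathrm{angle}(k,n)\leq\ell^{-1/2}\big\}\ \subset\ [-\pi,\pi]^2 .$$
For $k\in W$, the coefficients in (\ref{fourier}) satisfy
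$\lambda\leq\lambda^{1/2}|k|$, $|1-e^{ik\cdot z}|\leq|z||k|$, and
$$\Big|\sum_zp(z)(1-e^{ik\cdot z})\Big|\ \leq\ |m\cdot k|+C|k|^2
\ \leq\ C\ell^{-1/2}|k| .$$
Divide (\ref{fourier}) by $|k|$, square, and integrate over $W$. By Parseval's
identity and Propositions \ref{energy} and \ref{log},
$$\int_W\frac{dk}{|k|^2}\ \leq\
C\Big(\lambda\|g\|^2+\ell^{-1}\|h_0\|^2+\sum_{z:\,p(z)>0}\|r_z\|^2\Big)\ \leq\ CG .$$
On the other hand, in polar coordinates,
$$\int_W\frac{dk}{|k|^2}\ =\ 2\ell^{-1/2}\log\frac{\ell^{-1/2}}{\lambda^{1/2}}
\ =\ \frac{\ell-\log\ell}{\ell^{1/2}}\ \geq\ \frac{\ell^{1/2}}2 .$$
Hence $G\geq\ell^{1/2}/(2C)$, which is the first claim. The bound on
$\sigma_t^2$ follows from Proposition \ref{time}. \qed

\begin{thebibliography}{99}

\bibitem{BKS} H. van Beijeren, R. Kutner and H. Spohn, Excess noise for driven
diffusive systems. {\it Phys. Rev. Lett.} {\bf 54} (1985), 2026--2029.

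\bibitem{B} C. Bernardin, Fluctuations in the occupation time of a site in the
asymmetric simple exclusion process. {\it Ann. Probab.} {\bf 32} (2004),
855--879.

\bibitem{BGS} C. Bernardin, P. Gon\c{c}alves and S. Sethuraman, Occupation
times of long-range exclusion and connections to KPZ class exponents.
{\it Probab. Theory Related Fields} {\bf 166} (2016), 365--428.

\bibitem{GYZ} C. Gu, L. Yang and L. Zhao, Scaling limit of additive functionals
for reversible non-gradient exclusion process: critical cases.
arXiv:2606.13442 (2026).

\bibitem{K} C. Kipnis, Fluctuations des temps d'occupation d'un site dans
l'exclusion simple sym\'etrique. {\it Ann. Inst. H. Poincar\'e Probab.
Statist.} {\bf 23} (1987), 21--35.

\bibitem{LQSY} C. Landim, J. Quastel, M. Salmhofer and H.-T. Yau,
Superdiffusivity of asymmetric exclusion process in dimensions one and two.
{\it Comm. Math. Phys.} {\bf 244} (2004), 455--481.

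\bibitem{Liggett} T. M. Liggett, {\it Interacting Particle Systems.} Springer,
New York, 1985.

\bibitem{LP} R. Lyons and Y. Peres, {\it Probability on Trees and Networks.}
Cambridge University Press, 2016.

\bibitem{M} Q. Moulard, Superdiffusive invariance principle for the
two-dimensional asymmetric simple exclusion process. arXiv:2610.18847 (2026).

\bibitem{QV} J. Quastel and B. Valk\'o, $t^{1/3}$ superdiffusivity of
finite-range asymmetric exclusion processes on $\Z$. {\it Comm. Math. Phys.}
{\bf 273} (2007), 379--394.

\bibitem{Sclt} S. Sethuraman, Central limit theorems for additive functionals
of the simple exclusion process. {\it Ann. Probab.} {\bf 28} (2000), 277--302.

\bibitem{Scomp} S. Sethuraman, An equivalence of $H_{-1}$ norms for the simple
exclusion process. {\it Ann. Probab.} {\bf 31} (2003), 35--62.

\bibitem{S} S. Sethuraman, Superdiffusivity of occupation-time variance in
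$2$-dimensional asymmetric exclusion processes with density $\rho=1/2$.
{\it J. Stat. Phys.} {\bf 123} (2006), 787--802. Numbering as in
arXiv:math/0410183.

\bibitem{TV} B. T\'oth and B. Valk\'o, Superdiffusive bounds on self-repellent
Brownian polymers and diffusion in the curl of the Gaussian free field in
$d=2$. {\it J. Stat. Phys.} {\bf 147} (2012), 113--131.

\bibitem{Yau} H.-T. Yau, $(\log t)^{2/3}$ law of the two dimensional asymmetric
simple exclusion process. {\it Ann. of Math.} {\bf 159} (2004), 377--405.

\end{thebibliography}

\end{document}
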